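# Rotating waves and a degenerate Sobolev inequality: a short proof by tiling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kübler and Weth showed that rotating waves of the nonlinear Klein–Gordon equation in the unit ball of $\mathbb R^N$ are governed by a degenerate Sobolev inequality with critical exponent $(4N+2)/(2N-3)$, and they deduced symmetry breaking of ground states. We give a short proof of their main theorem in full. It uses only two one-dimensional inequalities, which we prove, and the classical subcritical Sobolev embedding. The same argument gives the exact order at which the ground state level vanishes as the angular velocity tends to $1$. It also gives their half-space inequalities and the existence of extremals.

## 1. Introduction

Let $B\subset\mathbb R^N$, $N\ge2$, be the unit ball and $\lambda_1$ the first Dirichlet eigenvalue of $-\Delta$ on $B$. Put $2^*=2N/(N-2)$, with $2^*=\infty$ if $N=2$, and $\partial_\theta=x_1\partial_2-x_2\partial_1$. A solution of the nonlinear Klein–Gordon equation that rotates with angular velocity $\alpha$ in the $x_1x_2$-plane has a profile $u$ satisfying

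$$
-\Delta u+\alpha^2\partial_\theta^2u+mu=|u|^{p-2}u\ \text{ in }B,\qquad u=0\ \text{ on }\partial B. \tag{1}
$$

Fix $m>-\lambda_1$ and $2<p<2^*$. For $0\le\alpha\le1$ define

$$
e_\alpha(u)=|\nabla u|^2-\alpha^2(\partial_\theta u)^2,\qquad E_\alpha(u)=\int_B e_\alpha(u)\,dx,
$$

$$
R_\alpha(u)=\frac{E_\alpha(u)+m\|u\|_2^2}{\|u\|_p^2},\qquad \mathscr C_\alpha=\inf_{u\in H^1_0(B)\setminus\{0\}}R_\alpha(u).
$$

A *ground state* is a weak solution of (1) that minimizes $R_\alpha$. A function is *$x_1$-$x_2$-nonradial* if it fails to be invariant under some rotation of the $x_1x_2$-plane.

The following is the main theorem of Kübler and Weth [KW, Theorem 1.1]. References to [KW] follow the arXiv version.

**Theorem 1.** *Let $2_1^*=\frac{4N+2}{2N-3}$.*

1. *For every $\alpha\in(0,1)$, problem (1) has a ground state.*
2. *$\mathscr C_1>0$ if $p\le 2_1^*$, and $\mathscr C_1=0$ if $p>2_1^*$.*
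3. *If $p>2_1^*$, there is $\alpha_p\in(0,1)$ such that $\mathscr C_\alpha<\mathscr C_0$ for $\alpha\in(\alpha_p,1]$. For $\alpha\in(\alpha_p,1)$, every ground state is $x_1$-$x_2$-nonradial.*

### Previous work

The difficult assertion is $\mathscr C_1>0$ up to and including $p=2_1^*$. The only proof of Theorem 1 that I know is the one in [KW], which obtains this assertion in five stages:

- a weighted interpolation inequality (Lemma 2.1);
- a degenerate Sobolev inequality on $\mathbb R^N$, by Gagliardo's product lemma (Theorem 2.2);
- its transfer to boundary patches of $B$ in spherical coordinates (Lemma 3.2);
- a partition of unity (Theorem 3.3);
- an expansion in spherical harmonics, to remove the resulting error term (Proposition 4.1).

Related weighted inequalities were proved earlier by Filippas, Moschini and Tertikas [FMT]. Recently Esfahani [E] gave two short proofs of Sobolev inequalities of Grushin type, one through a Hardy–Sobolev inequality and one through Littlewood–Paley theory. Giang, Tri and Tuan [GTT] derive such inequalities from weighted Euclidean ones. The first-order inequalities of [E, GTT] concern the gradient $(\nabla_x,|x|^b\nabla_y)$ on the whole space. This is the model gradient of [KW] only when $N=2$, and even then the transfer to the ball remains to be done.

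### What is new

We prove Theorem 1 directly on the ball, with none of the five stages above. We cover the ball by disjoint cells on which, after rescaling, the energy plus a Hardy term is comparable to the squared $H^1$ norm on one fixed box. Summing over the cells gives $\mathscr C_1>0$ for $p\le2_1^*$. Testing on a single cell gives $\mathscr C_1=0$ for $p>2_1^*$. **Section 2 is the entire proof.**

The same cells give a quantitative form of Theorem 1(3). It is not in [KW] and is, to my knowledge, new.

**Theorem 2.** *If $2_1^*<p<2^*$, there are $c,C>0$, depending only on $N,m,p$, such that*

$$
c(1-\alpha)^\sigma\le\mathscr C_\alpha\le C(1-\alpha)^\sigma\quad\text{for }0\le\alpha<1,\qquad \sigma=N-\frac32-\frac{2N+1}{p}.
$$

Section 4 gives a short proof of the half-space theorem [KW, Theorem 1.6], including the existence of extremals. It is not needed for Theorems 1 and 2.

The general devices are known. Summing local Sobolev inequalities over Whitney cubes and controlling the lower-order term by Hardy's inequality is a standard route to Hardy–Sobolev inequalities; see Lehrbäck and Vähäkangas [LV]. Boxes adapted to a degenerate operator go back at least to Franchi and Lanconelli [FL]. The contribution here is to combine these devices in cylindrical coordinates on the ball.

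The only embedding theorem we quote is the classical Sobolev–Rellich theorem.

> **(S)** If $\Omega\subset\mathbb R^N$ is bounded, open and convex, and $2\le p<2^*$, then $H^1(\Omega)$ embeds continuously and compactly in $L^p(\Omega)$.

We write $a\lesssim b$ if $a\le Cb$ with $C$ depending only on $N,m,p$ (on $N,s$ in Section 4). We write $a\asymp b$ if $a\lesssim b\lesssim a$.

## 2. Proof of Theorem 1

By density, $\mathscr C_\alpha$ can be computed over $C_c^1(B)$. We extend such functions by zero. Write $x=(\rho\cos\theta,\rho\sin\theta,z)$, where $z\in\mathbb R^{N-2}$ is absent if $N=2$, and put $t=1-\rho$. Then

$$
e_\alpha(u)=u_t^2+|\nabla_zu|^2+(\rho^{-2}-\alpha^2)u_\theta^2,\qquad dx=\rho\,dt\,dz\,d\theta. \tag{2}
$$

Set $Q=N+\frac12$ and $\sigma=Q-2-2Q/p$. This is the exponent in Theorem 2, and $\sigma\le0$ exactly when $p\le2_1^*$.

### Step 1. Two one-dimensional inequalities

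We claim that for $u\in C_c^1(B)$,

$$
\lambda_1\int_Bu^2\,dx\le E_1(u),\qquad \int_B\frac{u^2}{t^2}\,dx\le4E_1(u). \tag{3}
$$

The vectors $x/|x|$ and $(-x_2,x_1,0,\dots,0)$ are orthogonal and have length at most $1$ in $B$. Hence $e_1(u)\ge(\partial_ru)^2$, where $r=|x|$. For each unit vector $\omega$, the variational definition of $\lambda_1$, applied to the radial Lipschitz function $x\mapsto u(|x|\omega)$, gives

$$
\lambda_1\int_0^1u(r\omega)^2r^{N-1}dr\le\int_0^1\bigl(\partial_ru(r\omega)\bigr)^2r^{N-1}dr.
$$

Integration over $\omega$ proves the first inequality.

The second is Hardy's inequality. Fix $\theta$ and $z$, and let $f(\rho)$ be the value of $u$. Expand the square below and integrate the cross term by parts, using $\bigl(\frac\rho{1-\rho}\bigr)'=\frac1{(1-\rho)^2}$:

$$
0\le\int_0^1\Bigl(2f'+\frac f{1-\rho}\Bigr)^2\rho\,d\rho=4\int_0^1f'^2\rho\,d\rho-\int_0^1\frac{f^2}{(1-\rho)^2}(2-\rho)\,d\rho.
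$$

Since $2-\rho\ge\rho$, and $f'^2\le e_1(u)$ by (2), integration over $\theta$ and $z$ proves the claim.

Because $m>-\lambda_1$ and $E_1\le E_\alpha$, the first inequality in (3) and density give, uniformly in $\alpha\in[0,1]$,

$$
E_\alpha(u)+m\|u\|_2^2\asymp E_\alpha(u)\qquad\text{for }u\in H_0^1(B). \tag{4}
$$

### Step 2. The cells

For each $h=4^{-j}$, $j\ge1$, cut the layer $\{h/2<t<2h\}\subset\mathbb R^N$ into *cells of size $h$*. In the coordinates $(t,z,\theta)$ these are

$$
D=(h/2,\,2h)\times\bigl(z_0+(0,h)^{N-2}\bigr)\times\bigl(\theta_0,\ \theta_0+2\pi h^{3/2}\bigr),
$$

where $z_0\in h\mathbb Z^{N-2}$ and $\theta_0=2\pi l\,8^{-j}$ with $l=0,\dots,8^j-1$. The cells and the convex core $K=B\cap\{\rho<\frac12\}$ are pairwise disjoint, and they cover $B$ up to a null set. Cells may extend outside $B$, where $u=0$.

Each cell is a rescaled copy of the box $P=(\frac12,2)\times(0,1)^{N-2}\times(0,2\pi)$. Given $u$ on $D$, written in the coordinates $(t,z,\theta)$, put

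$$
v(y)=u\bigl(hy_1,\ z_0+hy',\ \theta_0+h^{3/2}y_N\bigr),\qquad y=(y_1,y',y_N)\in P.
$$

On $D$ we have $\frac12<\rho<1$, $t\asymp h$ and $\rho^{-2}-1=t(1+\rho)/\rho^2\asymp h$. So (2) gives

$$
dx\asymp h^Q\,dy,\qquad e_1(u)+\frac{u^2}{t^2}\asymp h^{-2}\bigl(|\nabla v|^2+v^2\bigr).
$$

Therefore, if $u\not\equiv0$ on $D$,

$$
\boxed{\ \frac{\int_D\bigl(e_1(u)+u^2/t^2\bigr)\,dx}{\|u\|_{L^p(D)}^2}\ \asymp\ h^\sigma\,\frac{\|v\|_{H^1(P)}^2}{\|v\|_{L^p(P)}^2}.\ } \tag{5}
$$

### Step 3. If $p\le2_1^*$, sum over all cells

In this case $h^\sigma\ge1$. By (5) and (S) on $P$, every cell satisfies

$$
\|u\|_{L^p(D)}^2\lesssim\int_D\Bigl(e_1(u)+\frac{u^2}{t^2}\Bigr)dx.
$$

The same holds for $D=K$ by (S) on $K$, because there $e_1(u)\ge\frac34|\nabla u|^2$ and $t\le1$. Sum over the cells and $K$, using first $p\ge2$ and finally (3):

$$
\|u\|_p^2=\Bigl(\sum_D\|u\|_{L^p(D)}^p\Bigr)^{2/p}\le\sum_D\|u\|_{L^p(D)}^2\lesssim\int_B\Bigl(e_1(u)+\frac{u^2}{t^2}\Bigr)dx\le5E_1(u). \tag{6}
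$$

By (4), $\mathscr C_1>0$.

### Step 4. If $p>2_1^*$, test on one cell

In this case $\sigma>0$. For $h\le1/N$, the cell of size $h$ with $z_0=0$ and $\theta_0=0$ lies in $B$, because on it

$$
|x|^2<(1-h/2)^2+(N-2)h^2\le1-h+Nh^2\le1.
$$

Fix $v\in C_c^1(P)\setminus\{0\}$, and let $u_h\in C_c^1(B)$ be the corresponding function supported in this cell. By (4) and (5),

$$
0\le\mathscr C_1\le R_1(u_h)\lesssim h^\sigma\to0\qquad\text{as }h\to0.
$$

This completes the proof of part 2.

### Step 5. Ground states and symmetry breaking

Let $0\le\alpha<1$. Then $(1-\alpha^2)|\nabla u|^2\le e_\alpha(u)\le|\nabla u|^2$ in $B$. By (4), the numerator of $R_\alpha$ is therefore the square of an equivalent Hilbert norm on $H_0^1(B)$. By (S), an $L^p$-normalized minimizing sequence has a subsequence converging weakly in $H_0^1(B)$ and strongly in $L^p(B)$. Its limit $u$ has $\|u\|_p=1$ and is a minimizer by weak lower semicontinuity. In particular $\mathscr C_\alpha>0$. The Euler–Lagrange equation shows that $\mathscr C_\alpha^{1/(p-2)}u$ solves (1). This proves part 1.

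Now let $p>2_1^*$. Since $\mathscr C_1=0<\mathscr C_0$, there is $w$ with $R_1(w)<\mathscr C_0$. For this fixed $w$, the number $R_\alpha(w)$ is continuous in $\alpha$. Hence $\mathscr C_\alpha\le R_\alpha(w)<\mathscr C_0$ on some interval $(\alpha_p,1]$ with $\alpha_p\in(0,1)$.

If $u\neq0$ is invariant under all rotations of the $x_1x_2$-plane, then $\partial_\theta u=0$. For $\alpha\in(\alpha_p,1)$ this gives $R_\alpha(u)=R_0(u)\ge\mathscr C_0>\mathscr C_\alpha$, so $u$ is not a ground state. This proves part 3. ∎

## 3. Proof of Theorem 2

We stop the tiling at the scale $1-\alpha$. Let $\delta$ be the largest number $4^{-j}$, $j\geq 1$, with $\delta\le(1-\alpha^2)/N$. Then $\delta\asymp1-\alpha^2\asymp1-\alpha$, and

$$
\rho^{-2}-\alpha^2=(\rho^{-2}-1)+(1-\alpha^2)\asymp\delta\qquad\text{for }0<t<2\delta. \tag{7}
$$

*Upper bound.* By (7), estimate (5) holds on cells of size $\delta$ with $e_\alpha$ in place of $e_1$. Since $\delta\le1/N$, the function $u_\delta$ of Step 4 is admissible. By (4), $\mathscr C_\alpha\le R_\alpha(u_\delta)\lesssim\delta^\sigma$.

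*Lower bound.* Discard the cells of size less than $\delta$. Enlarge those of size $\delta$ by letting $t$ range over $(0,2\delta)$. Together with the larger cells and $K$, they still form a disjoint cover of $B$ up to a null set.

The enlarged cells are rescaled copies of $P'=(0,2)\times(0,1)^{N-2}\times(0,2\pi)$. On them (7) holds and $t^{-2}\ge\delta^{-2}/4$. So the lower bound in (5) holds there with $e_\alpha,\delta,P'$ in place of $e_1,h,P$. On the larger cells we use (5) with $e_\alpha\ge e_1$ and $h^\sigma\ge\delta^\sigma$. On $K$ we use the estimate of Step 3, which holds for all $p<2^*$, and $\delta^\sigma\le1$. By (S), every piece $D$ of the cover thus satisfies

$$
\delta^\sigma\|u\|_{L^p(D)}^2\lesssim\int_D\Bigl(e_\alpha(u)+\frac{u^2}{t^2}\Bigr)dx.
$$

Summing as in (6) gives $\delta^\sigma\|u\|_p^2\lesssim E_\alpha(u)$. By (4), $\delta^\sigma\lesssim\mathscr C_\alpha$. ∎

## 4. The half-space inequality and its extremals

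In this section let $s>0$, and redefine

$$
Q=N+\frac s2,\qquad p=\frac{2Q}{Q-2}=\frac{4N+2s}{2N-4+s}.
$$

Since $Q>N$, we have $2<p<2^*$. On $\mathbb R^N_+=\{x_1>0\}$ put

$$
\|u\|^2=\int_{\mathbb R^N_+}\Bigl(\sum_{i<N}(\partial_iu)^2+x_1^s(\partial_Nu)^2\Bigr)dx,\qquad \mathcal S=\inf_{u\in C_c^1(\mathbb R^N_+)\setminus\{0\}}\frac{\|u\|^2}{\|u\|_p^2}.
$$

Let $H_s$ be the completion of $C_c^1(\mathbb R^N_+)$ in the norm $\|\cdot\|$.

**Theorem 3** ([KW, Theorem 1.6]). *$\mathcal S>0$, and $\mathcal S$ is attained in $H_s\setminus\{0\}$.*

In [KW], attainment is proved with two concentration-compactness lemmas for measures and a case analysis of concentration points. The tiling lets us treat the problem as a subcritical one. We use the device of Lions' vanishing lemma [Lio, Lemma I.1], followed by Lieb's argument [Lie]. We also need the Brezis–Lieb lemma [BL]: if $(u_n)$ is bounded in $L^p$ and $u_n\to u$ almost everywhere, then $\|u_n\|_p^p-\|u_n-u\|_p^p\to\|u\|_p^p$.

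*Proof.* Consider the maps

$$
Ty=b+(hy_1,\dots,hy_{N-1},h^{1+s/2}y_N),
$$

where $h=4^j$ with $j\in\mathbb Z$, and $b\in\{0\}\times h\mathbb Z^{N-2}\times2\pi h^{1+s/2}\mathbb Z$. The boxes $T(P)$ tile $\mathbb R^N_+$ up to a null set. The function $u_T=h^{(Q-2)/2}\,u\circ T$ satisfies

$$
\|u_T\|=\|u\|,\qquad\|u_T\|_p=\|u\|_p,\qquad\|u_T\|_{L^p(P)}=\|u\|_{L^p(T(P))}.
$$

Let $u\in C_c^1(\mathbb R^N)$ vanish on $\{x_1=0\}$. Expanding $\int_{\mathbb R^N_+}(2\partial_1u-u/x_1)^2\ge0$ and integrating by parts gives Hardy's inequality $\|u/x_1\|_2^2\le4\|u\|^2$. Since $x_1\asymp h$ on $T(P)$, (S) and a change of variables give

$$
\sum_T\|u_T\|_{L^p(P)}^2\lesssim\sum_T\|u_T\|_{H^1(P)}^2\lesssim\|u\|^2+\|u/x_1\|_2^2\le5\|u\|^2.
$$

Consequently

$$
\|u\|_p^p=\sum_T\|u_T\|_{L^p(P)}^p\lesssim\|u\|^2\,\sup_T\|u_T\|_{L^p(P)}^{p-2}. \tag{8}
$$

The supremum is at most $\|u\|_p^{p-2}$, so $\|u\|_p\lesssim\|u\|$ and $\mathcal S>0$. In particular, $H_s$ is a Hilbert space of functions, continuously embedded in $L^p(\mathbb R^N_+)$ and in $H^1_{\rm loc}(\mathbb R^N_+)$. The inequality $\mathcal S\|u\|_p^2\le\|u\|^2$ holds on all of $H_s$.

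Now take $u_n\in C_c^1(\mathbb R^N_+)$ with $\|u_n\|_p=1$ and $\|u_n\|^2\to\mathcal S$. By (8), after replacing $u_n$ by a suitable $(u_n)_{T_n}$, we have $\|u_n\|_{L^p(P)}\ge c>0$. By (S), a subsequence converges to some $u$ weakly in $H_s$, strongly in $L^p_{\rm loc}(\mathbb R^N_+)$ and almost everywhere. Since $\overline P$ is a compact subset of $\mathbb R^N_+$, we have $u\ne0$. Thus $a=\|u\|_p^p\in(0,1]$.

Weak convergence and the Brezis–Lieb lemma give

$$
\mathcal S=\|u\|^2+\lim_{n\to\infty}\|u_n-u\|^2\ge\mathcal S\bigl(a^{2/p}+(1-a)^{2/p}\bigr).
$$

Since $2/p<1$ and $a>0$, this forces $a=1$. So $\|u\|_p=1$ and $\|u\|^2\le\mathcal S$, and $u$ is an extremal. ∎

**Remark.** The whole-space inequality [KW, Theorem 2.2], with weight $|x_1|^s$, also follows. Given any $u\in C_c^1(\mathbb R^N)$, put $\tilde u(x)=u(2x_1,x_2,\dots,x_N)$. With norms taken over $\mathbb R^N_+$, we have $\|\tilde u\|_p=2^{-1/p}\|u\|_p$ and $\|\tilde u\|\le\sqrt2\,\|u\|$. The difference $u-\tilde u$ vanishes on $\{x_1=0\}$, so (8) applies to it and gives

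$$
(1-2^{-1/p})\|u\|_p\le\|u-\tilde u\|_p\lesssim\|u-\tilde u\|\le(1+\sqrt2)\|u\|.
$$

Adding the reflected inequality on $\{x_1<0\}$ gives the inequality on $\mathbb R^N$.
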